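\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mF{\mathcal{F}}
\def\mI{\mathcal{I}}
\def\mM{\mathcal{M}}
\def\mS{\mathcal{S}}
\def\mY{\mathcal{Y}}
\def\Ah{\widehat{\mathrm{A}}}
\DeclareMathOperator{\acw}{\widehat{A}-ccw_2}
\DeclareMathOperator{\kccw}{K-ccw_2}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[$\widehat{\mathrm A}$-cowaist on foliated manifolds with spin leaves]{$\widehat{\mathrm A}$-cowaist on complete foliated manifolds with spin leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,F)$ be a complete foliated manifold with leaves of dimension $q$. Su and Wang bounded the infimum of the leafwise scalar curvature by the $\Ah$-cowaist when $TM$ or $F$ is spin. We prove the same bound when only the universal coverings of the leaves are spin, provided that there are no vanishing cycles. For $q\le 3$ we prove it with no spin or topological hypothesis. For every $q\ge4$ we show that it can fail although all leaves are spin. On a closed manifold, equality with a positive bound forces a leaf of constant curvature.
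\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $M$ be a connected oriented manifold with a complete Riemannian metric $g^{TM}$. Let $F\subseteq TM$ be an integrable subbundle of rank $q\ge2$, and let $k^F$ be the scalar curvature of the leaves for the induced metric $g^F$.

Gromov's $\mathrm K$-cowaist \cite{Gr96,Gr} measures how small the curvature of a topologically nontrivial bundle can be. On a complete spin manifold, a positive lower bound for the scalar curvature gives an upper bound for it. Su and Wang \cite{SW} extended this to foliations by means of the following invariant.

\begin{defn}
Let $\widetilde M$ be a covering of $M\times T^k$, where $\dim M+k$ is even. A Hermitian bundle $E$ with connection over $\widetilde M$ is \emph{admissible} if it is trivial, with its metric and connection, outside a compact set, and
\[
\int_{\widetilde M}\Ah(T\widetilde M)\big(\ch(E)-\rk(E)\big)\neq0 .
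\]
Let $\|R^E_F\|$ be the supremum of the operator norms $|R^E(v,w)|$ over orthonormal pairs $v,w$ in the lift of $F$. The \emph{$\Ah$-cowaist} is
\[
\acw(M,F)=\sup\big\{\|R^E_F\|^{-1}: E\text{ admissible}\big\}.
\]
\end{defn}

Here the torus is always transverse to the leaves, as in \cite{Ch}. In \cite{SW} the value of $k\le2$ is fixed by parity, and a circle is added to the leaves when $q$ is odd. Our number is therefore at least theirs, which only strengthens the estimate below.

The main theorem of \cite{SW} states that
\begin{equation}\label{main}
\inf(k^F)\le \frac{2q(q-1)}{\acw(M,F)}
\end{equation}
if $TM$ or $F$ is spin. This alternative goes back to Connes \cite{Co} and Zhang \cite{Z17}. It is also assumed in \cite{Z19,SWZ} and in the recent band width and long neck estimates of Chen \cite{Ch} and Chen--Su \cite{CS}. Benameur and Heitsch \cite{BH} assume that $F$ is spin and that its monodromy groupoid is Hausdorff. For spin manifolds with $F=TM$, Liu \cite{Liu} has added a term involving the bottom of the spectrum.

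The constant in (\ref{main}) is attained by round spheres. We study the two questions that this leaves: which spin condition is needed, and when equality holds.

The bundle $N=TM/F$ is flat along the leaves. Hence either hypothesis of \cite{SW} makes the universal covering of every leaf spin, and one would like to assume only this. The answer depends on the monodromy groupoid, which consists of the leafwise paths up to leafwise homotopy with fixed ends. It is Hausdorff exactly when its units form a closed set. Equivalently, there are no \emph{vanishing cycles}: a leafwise loop which is a limit of loops contractible in their leaves is contractible in its own leaf.

\begin{thm}\label{A}
The inequality (\ref{main}) holds under each of the following assumptions.
\begin{itemize}
\item[(a)] The lift of $TM$ or of $F$ to the universal covering of $M$ is spin.
\item[(b)] The universal covering of every leaf is spin, and the monodromy groupoid of $F$ is Hausdorff.
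\item[(c)] $q\le3$.
\end{itemize}
\end{thm}

Part (a) is a modest extension of \cite{SW}, and the main content lies in (b) and (c). Under these assumptions there may be no spinor bundle of $TM$ or $F$ on any covering of $M$. A simple instance is the product of $\mathbf{CP}^2$ with the sphere bundle of a non-spin vector bundle over $S^2$, foliated by the fibers.

The Hausdorff condition cannot be dropped from (b), and the range in (c) is optimal.

\begin{thm}\label{B}
For every $q\ge4$ there is a closed oriented manifold $M$ with a codimension one foliation $F$ of rank $q$ such that every leaf is spin, $k^F>0$, and $\acw(M,F)=+\infty$.
\end{thm}

Thus (\ref{main}) holds for all rank $q$ foliations with spin leaves if and only if $q\le3$. Our third theorem concerns equality.

\begin{thm}\label{C}
Let $M$ be closed, and write $\min(k^F)=q(q-1)\lambda$.
\begin{itemize}
\item[(i)] Suppose that $\lambda>0$ and that (a), (b) or (c) holds. If (\ref{main}) is an equality, then some leaf $L$ has constant sectional curvature $\lambda$. Conversely, such a leaf forces equality if $\pi_1(L)\to\pi_1(M)$ is injective, which is automatic for even $q$.
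\item[(ii)] Suppose that $\lambda=0$ and that (a) or (b) holds. If $\acw(M,F)=+\infty$, then some leaf is Ricci flat.
\end{itemize}
\end{thm}

The closest earlier result is the foliated Llarull theorem of Chen and Su \cite{CS}. They take $M$ closed, $TM$ or $F$ spin, $q\ge3$ and $k^F\ge q(q-1)$. Given a map $M\to S^{\dim M}$ of nonzero degree which does not increase leafwise areas, they find a leaf which it immerses isometrically. Such a map gives $\acw(M,F)\ge2$ (see Section \ref{s3}), so Theorem \ref{C} produces a leaf which is intrinsically round. Theorem \ref{C} needs no map, and the supremum defining the cowaist need not be attained.

Let $\kccw(M,F)$ be the covering $\mathrm K$-cowaist of \cite{SW}, defined using bundles with a nonzero Chern number. If it is infinite, so is $\acw(M,F)$ \cite[Proposition 1.3]{SW}. We also use the following observation.
\begin{equation}\label{obs}
\text{If $M=X\times T^j$ with $X$ closed and $\Ah(X)\ne0$, then $\acw(M,F)=+\infty$.}
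\end{equation}
Indeed, take an even $k>j$ and pull back to $X\times\mathbf R^k$ larger and larger dilates of a Bott bundle on $\mathbf R^k$. Theorem \ref{A} therefore has these consequences.

\begin{cor}
Assume (a), (b) or (c). If $\kccw(M,F)=+\infty$, then $\inf(k^F)\le0$. If $M$ is closed and $k^F>0$, then $\Ah(M)=0$.
\end{cor}

In particular, a closed oriented four-manifold with a codimension one foliation of positive leafwise scalar curvature has signature zero. For example, $2\mathbf{CP}^2\,\#\,2(S^1\times S^3)$ has a metric of positive scalar curvature \cite{GL} and has codimension one foliations \cite{Th}, but none of these admits $k^F>0$.

We do not know whether the first assertion of the corollary survives for spin leaves with vanishing cycles. Nor do we know whether injectivity is needed in Theorem \ref{C}(i) for odd $q$.

\subsection{A discussion about vanishing cycles}

The role of vanishing cycles changes between ranks three and four.

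\subsubsection*{Case 1: $q\le3$}
Simply connected manifolds of dimension two or three are spin, and (\ref{main}) is trivial if $\inf(k^F)\le0$. So the next proposition reduces (c) to (b).

\begin{prop}\label{low}
If $q\le3$ and $k^F\ge\sigma>0$, then $F$ has no vanishing cycles.
\end{prop}

\begin{proof}
The leaves are complete. There is $r=r(\sigma)$ such that every loop in the universal covering of a leaf is contractible within distance $r$ of itself. For $q=2$ this follows from the Bonnet--Myers theorem. For $q=3$ it is the radius estimate of Schoen and Yau \cite[Theorem 1]{SY}: in a complete three-manifold with scalar curvature at least $\sigma$, a simple closed curve that bounds a disc bounds a possibly singular disc in its $r(\sigma)$-neighborhood. Any loop can be made simple by a small perturbation.

Let smooth loops $\gamma_i$, contractible in their leaves $L_i$, converge smoothly to a loop $\gamma$ in a leaf $L$. They lift to loops $\widetilde\gamma_i$ in the universal coverings $\widetilde L_i$, based at points $x_i$. These are contractible in the balls $B(x_i,r')$, with $r'$ independent of $i$.

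Since $M$ is complete, the balls of any fixed radius about the $x_i$ map into one compact subset of $M$. Finitely many foliation charts cover this subset. So these balls have uniformly bounded geometry, and their maps to $M$ have uniformly bounded derivatives. After passing to a subsequence, $(\widetilde L_i,x_i)$ converges in the smooth pointed Cheeger--Gromov sense to a complete manifold $(Y,y)$. The maps converge to a map $Y\to M$ tangent to $F$, hence to a map $Y\to L$, and $\widetilde\gamma_i$ converges to a loop $\widetilde\gamma$ over $\gamma$.

For large $i$, the ball $B(x_i,r')$ is identified with a subset of $Y$, and $\widetilde\gamma_i$ with a loop homotopic to $\widetilde\gamma$. Thus $\widetilde\gamma$ is contractible in $Y$, and $\gamma$ is contractible in $L$.
\end{proof}

\subsubsection*{Case 2: $q\ge4$}
Here one loop can vanish on the two sides of a leaf with incompatible spin structures.

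\begin{proof}[Proof of Theorem \ref{B}]
Let $\Delta$ be the disc bundle of $TS^2$. It is spin, has signature $1$, and has boundary $\mathbf{RP}^3$. Let $\sigma_1,\sigma_2,\sigma_3$ be a left invariant orthonormal coframe of the unit sphere $S^3$. Choose a smooth concave function $\beta$ on $[0,r_0]$ with $\beta(r)=2r$ near $0$ and $\beta=1$ near $r_0$. The metric
\[
dr^2+\sigma_1^2+\sigma_2^2+\beta(r)^2\sigma_3^2\quad\text{on }(0,r_0]\times S^3/\{\pm1\}
\]
extends smoothly to $\Delta$, with a round product collar. Its scalar curvature is $8-2\beta^2-2\beta''/\beta\ge6$.

Join two equally oriented copies of $\Delta$ by a neck $\mathbf{RP}^3\times[-1,1]$, using an orientation reversing isometry of $\mathbf{RP}^3$ at one end. The resulting closed oriented manifold $X$ has positive scalar curvature and signature $2$. Hence $\Ah(X)=-1/4$.

Give $X\times S^1$ the product metric. Over the neck put $\omega=a(t)\,d\theta+b(t)\,dt$, where $a$ vanishes only at $t=0$, $b(0)\ne0$, and $(a,b)=(1,0)$ near $t=\pm1$. Extend $\omega$ by $d\theta$ elsewhere. Its kernel is a foliation of Reeb type. One leaf is $\mathbf{RP}^3\times S^1$, and the others are diffeomorphic to the interior of $\Delta$, so all leaves are spin.

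Over the neck, each leaf is locally the Riemannian product of $\mathbf{RP}^3$ with a curve. Elsewhere the leaves are isometric to $\Delta$. Hence $k^F\ge6$. Multiply the manifold and the leaves by a flat torus $T^{q-4}$, and apply (\ref{obs}).
\end{proof}

\section{Proof of Theorem \ref{A}}

By Proposition \ref{low}, we may assume (a) or (b). Both conditions pass to $M\times T^k$ and to its coverings. Fix an admissible bundle $E_0$. After renaming the covering, and passing to a double covering if necessary, we may assume that $E_0$ lives on $M$, that $\dim M$ is even, and that $F$ and $N$ are oriented. We must show that
\begin{equation}\label{goal}
\inf(k^F)\le 2q(q-1)\|R^{E_0}_F\|.
\end{equation}

The geometric setting is the Connes fibration \cite{Co}, with an adiabatic metric, a potential and a cut-off in the manner of \cite{Z17,SWZ,SW}. Under (b), however, we have no global Dirac operator. We replace its index by the integral of a local supertrace, computed on spin manifolds that vary with the point. This draws on Atiyah's $L^2$-index \cite{At}, on finite propagation methods \cite{CGT,Roe}, and on the fractional index of Mathai, Melrose and Singer \cite{MMS}.

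The proof has three steps.
\begin{itemize}
\item[(1)] We construct the operator locally, and reduce (\ref{goal}) to the existence of almost harmonic spinors.
\item[(2)] We show that it is defined on balls whose radius is a power of the adiabatic parameter.
\item[(3)] We compute the integrated supertrace. A spectral gap would make it decay faster than every such power, which beats the growth of the volume.
\end{itemize}

\subsubsection*{Step 1}
Let $P_x$ be the space of Euclidean metrics on $N_x$, with its standard $GL(N_x)$-invariant metric. It is complete, simply connected and nonpositively curved. Let $\pi:\mM\to M$ be the bundle with fibers $P_x\times P_x$. (Several factors are also used in \cite{CS}.) Its vertical tangent bundle $V$ is isomorphic to the sum of two copies of the oriented bundle $\pi^*S^2N^*$. So $V$ is spin of even rank, and $\ell=\dim\mM$ is even.

The Bott connection lifts $F$ to a foliation $\mF$ of $\mM$, whose leaves cover those of $F$. Choose a complement $H$ to $\mF\oplus V$. Then $H\cong\pi^*N$, and the first component of a point of $\mM$ defines a metric on $H$.

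A foliation chart $(x,y)$ of $M$, with leaves $y=\mathrm{const}$, gives a chart $(x,y,z)$ of $\mM$. Here $z$ lists the coefficients of the two metrics in the frame $\partial_y$. The bundle $\mF$ is spanned by the $\partial_x$, and the coefficients of the metrics on $V$ and $H$ depend only on $z$. Consequently the Bott connection on $T\mM/\mF$ preserves $V$ and is isometric on $V$ and on the quotient $H$. Its off-diagonal part is bounded on compact sets. Therefore Bott transport along a leafwise path of length $t$ in a fixed compact set has norm at most
\begin{equation}\label{bott}
C(1+t).
\end{equation}
Extend the leafwise flat connections on $V$ and $H$ to Euclidean connections $\nabla^V$ and $\nabla^H$. For $0<\varepsilon\le1$ put
\[
g_\varepsilon=\pi^*g^F\oplus\varepsilon^{-2}g^V\oplus\varepsilon^{-4}g^H .
\]

\begin{lemma}\label{adia}
Each point of a compact subset of $\mM$ is the center of a coordinate ball of fixed radius with the following property. Up to errors that are uniformly $O(\varepsilon)$ in every $C^j$-norm, $g_\varepsilon$ and the splitting $\mF\oplus V\oplus H$ are those of the Riemannian product of a plaque with two Euclidean spaces. Up to such errors, any function or connection independent of $\varepsilon$ is the pull-back of its restriction to the plaque.
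\end{lemma}

\begin{proof}
In the coordinates above, with smooth matrix valued functions $A$ and $B$,
\[
g_\varepsilon=g^F_{(x,y)}(dx+A\,dy)+\varepsilon^{-2}g^V_z(dz+B\,dy)+\varepsilon^{-4}g^H_z(dy),
\]
where the metrics are written as quadratic forms. Substituting $y=y_0+\varepsilon^2\bar y$ and $z=z_0+\varepsilon\bar z$ gives
\[
g^F_{(x,y)}(dx+\varepsilon^2A\,d\bar y)+g^V_z(d\bar z+\varepsilon B\,d\bar y)+g^H_z(d\bar y).
\]
This depends smoothly on $\varepsilon$ up to $\varepsilon=0$, where it is the stated product. The same substitution proves the other assertions.
\end{proof}

Let $\pm x_j$ be the formal Chern roots of $N\otimes\mathbf C$, and consider
\[
\mI(m)=\int_M\Ah(TM)\prod_j\cosh(x_j/2)^m\,\big(\ch(E_0)-\rk(E_0)\big).
\]
This is a polynomial in $m$ with $\mI(0)\ne0$. In the case of (a) where $F$ becomes spin, choose an odd $m>0$ with $\mI(m)\ne0$. In the other cases take $m=0$.

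Let $E=E_0\oplus E_1$ be $\mathbf Z_2$-graded, with $E_1$ trivial of the same rank as $E_0$. Outside a compact set $K_0$ it has an odd parallel self-adjoint involution $W$. Put
\[
\mE=\pi^*E\,\widehat\otimes\, S(V)^*,\qquad
\mS=S(T\mM)\,\widehat\otimes\,\mE\otimes S(H^{\oplus m}).
\]
The last factor is regarded as ungraded, and is omitted if $m=0$. The bundle $\mE$ is globally defined. The bundle $\mS$ and its Dirac operator $D$ for $g_\varepsilon$ are defined locally. More generally, they are defined on any manifold $Y$ with a local isometry $\iota:Y\to(\mM,g_\varepsilon)$ and a spin structure on $\iota^*(T\mM\oplus H^{\oplus m})$. We call such a $Y$ a \emph{spin domain}.

Let $e_1,\dots,e_q$ be an orthonormal frame of $\mF$, and write $c_a=c(e_a)$ and $R_{ab}=R^E(e_a,e_b)$. The bundles $V$ and $H$ are flat along $\mF$. By Lemma \ref{adia} and the Lichnerowicz formula, a compactly supported section $\psi$ lying over a fixed compact subset of $\mM$ satisfies
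\begin{equation}\label{lich}
\|D\psi\|^2=\|\nabla\psi\|^2+\int_Y\Big\langle\Big(\frac{k^F}4+\sum_{a<b}c_ac_bR_{ab}\Big)\psi,\psi\Big\rangle+O(\varepsilon)\|\psi\|^2 .
\end{equation}
Thus (\ref{goal}) follows from the next proposition, by letting first $\varepsilon$ and then $\delta$ tend to zero.

\begin{prop}\label{key}
For every $\delta>0$ there is a relatively compact open set $\Omega\subset\mM$ with the following property. For all small $\varepsilon$ there are a spin domain $Y\to(\Omega,g_\varepsilon)$ and a smooth compactly supported section $\psi$ of $\mS$ on $Y$ with $\|\psi\|=1$ and $\|D\psi\|\le\delta$.
\end{prop}

We may assume that $\delta$ is small. It suffices to obtain $\|D\psi\|\le C_0\sqrt\delta$, where $C_0$ denotes constants depending only on $\ell$. Constants $C$ may depend on all data except $\varepsilon$ and the point under consideration.

By completeness there is a smooth proper function $d:M\to[0,\infty)$ with $|\nabla d|\le2$. The metric $g^{TM}$ determines a section $s$ of $\mM$. Using the fiberwise exponential map, put
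\[
Z(p)=\exp_p^{-1}\big(s(\pi p)\big)\in V_p,\qquad \rho=|Z|.
\]
Along a plaque the coordinate $z$ is constant, and $\exp_z^{-1}$ is $1$-Lipschitz. Hence the leafwise derivative $\nabla^VZ$ is bounded on the entire preimage of any compact subset of $M$.

Choose smooth functions $\phi,\eta:[0,\infty)\to[0,1]$. Require that $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$, and that $\eta=1$ on $[0,2]$ and $\eta=0$ on $[3,\infty)$. Let $\widehat c$ be the self-adjoint Clifford action of $V$ on $S(V)^*$, and set
\[
\Psi=\phi(d/R_1)\,W+\phi(\rho/R_2)\,\widehat c(Z/\rho),\qquad h=\eta(d/R_1)\,\eta(\rho/R_2),
\]
where $K_0\subset\{d<R_1\}$. The two summands of $\Psi$ anticommute, so $\Psi^2=f^2$ for a scalar function $f\ge0$. We have $f\ge1$ wherever $h\ne1$, and $K=\{f\le1/2\}$ is compact.

Let $\Omega=\{h>0\}$. Choose $R_1$ large, and then $R_2$ large. For all small $\varepsilon$ we then have, with respect to $g_\varepsilon$,
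\begin{equation}\label{slow}
|\nabla\Psi|\le\delta,\qquad |dh|\le\delta\qquad\text{on }\Omega .
\end{equation}

Where $f>0$, put $U=\Psi/f$. Let $\theta$ be a smooth cut-off function of $f$, equal to $0$ for $f\le1/4$ and to $1$ for $f\ge1/2$. Then
\[
\nabla'=\nabla+\tfrac12\theta\,U(\nabla U)
\]
is an even Hermitian connection on $\mE$. It satisfies $\nabla'U=0$ outside $K$, and $|\nabla'-\nabla|\le C_0\delta$ on $\Omega$.

The metric $\widehat g=h^{-4}g_\varepsilon$ on $\Omega$ is complete, since $h$ is Lipschitz. Let $\mD$ be the sum of $\Psi$ and the Dirac operator of $\mS$ for $\widehat g$ and $\nabla'$. By the graded convention, $\Psi$ anticommutes with Clifford multiplication. Conformal covariance gives a unitary identification
\begin{equation}\label{conf}
\mD\simeq hD'h+\Psi,
\end{equation}
where $D'$ is the Dirac operator for $g_\varepsilon$ and $\nabla'$. We record three properties.

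First, let $\gamma$ be the grading of $\mE$. Outside $K$, the endomorphism $J=\sqrt{-1}\,\gamma U$ of $\mE$ is odd, invertible and $\nabla'$-parallel. It anticommutes with $\Psi$ and with Clifford multiplication, hence with $\mD$.

Second, every $p\in\Omega$ is the center of a coordinate ball of fixed $\widehat g$-size on which $\mD$ is uniformly elliptic, with all derivatives of its coefficients bounded independently of $p$ and $\varepsilon$. To see this, dilate the coordinates of Lemma \ref{adia} by $h(p)^{-2}$. On a small ball of fixed radius, $h/h(p)$ then lies between $1/2$ and $2$ and has bounded derivatives.

Third, put
\[
T=\varepsilon^{-1/5},
\]
and let $K_T$ be the closed $T$-neighborhood of $K$ for $\widehat g$. Since $|d(1/h)|_{\widehat g}\le\delta$ and $h=1$ on $K$, we have $1/h\le1+T$ on $K_T$. Therefore
\begin{equation}\label{vol}
\mathrm{vol}_{\widehat g}(K_T)\le C\,T^{2\ell}\varepsilon^{-2\ell}=C\,T^{12\ell}.
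\end{equation}

\subsubsection*{Step 2}
We now construct a family of spin domains.

\begin{lemma}\label{dev}
There are a Hausdorff manifold $\mY$, a local diffeomorphism $(\varpi,\iota):\mY\to\mM\times\mM$, and a smooth map $e:\mM\to\mY$ with $\varpi e=\iota e=\mathrm{id}$, such that the following hold.
\begin{itemize}
\item[(i)] Each $Y_p=\varpi^{-1}(p)$ is simply connected, and $\iota^*(T\mM\oplus H^{\oplus m})$ is spin on it.
\item[(ii)] Put $\Omega_p=Y_p\cap\iota^{-1}(\Omega)$. For all small $\varepsilon$ and all $p\in\Omega$, the $\widehat g$-ball $B_p$ of radius $T$ about $e(p)$ is relatively compact in $\Omega_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (a), let $\widetilde\mM$ be the universal covering and take $\mY=(\widetilde\mM\times\widetilde\mM)/\pi_1(\mM)$. The class $w_2(T\mM\oplus H^{\oplus m})$ is the pull-back of $w_2(F)+(m+1)w_2(N)$. It vanishes on $\widetilde\mM$ by the choice of $m$. Assertion (ii) follows from the completeness of $\widehat g$.

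Assume (b). The monodromy groupoid $G$ of $\mF$ is the fiber product of $\mM$ with that of $F$, so it is Hausdorff. Identify $T\mM/\mF$ with $V\oplus H$. Let $\mY$ consist of the pairs $(y,v)$, where $y\in G$ and $v$ is a normal vector at the end point of $y$ with $|v|_{g_1}<r$. Here $r$ is a positive continuous function of that end point, so small that the normal $g_1$-exponential maps of the plaques are defined and nonsingular on these vectors.

Let $\varpi(y,v)$ be the initial point of $y$, let $\iota(y,v)=\exp v$, and let $e(p)=(1_p,0)$. Then $(\varpi,\iota)$ is a local diffeomorphism. The manifold $Y_p$ is a disc bundle over the universal covering $\widetilde L$ of a leaf. The normal bundle is flat along $\widetilde L$, hence trivial. This proves (i).

For (ii), consider a path $(y(t),v(t))$ in $\Omega_p$ which starts at $e(p)$ and has $\widehat g$-length less than $T$. Its $g_\varepsilon$-length is also less than $T$, and we parametrize it by $g_\varepsilon$-arclength. Its image in $\mM$ has $g_1$-speed at most $1$, and the normal component of that velocity has $g_1$-length at most $\varepsilon$.

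As long as $|v|\le\varepsilon^{1/2}$, the end point of $y(t)$ stays in a fixed compact neighborhood of $\overline\Omega$, and $|\dot y|\le C$. Let $w$ be the transverse coordinates of a foliation chart of $\mF$, and use their differentials to write $v$ in components. Then
\[
w(\iota(y,v))=w(y)+v+O(|v|^2),
\]
where the remainder is smooth in $(y,v)$ and vanishes to second order at $v=0$. The term $w(y)$ is constant along the path, and the derivative of the components of $v$ is the Bott derivative $\nabla^B_tv$. Differentiating gives
\[
|\nabla^B_tv|\le C(\varepsilon+|v|^2)\le C\varepsilon .
\]
By (\ref{bott}), it follows that $|v(t)|\le CT^2\varepsilon=C\varepsilon^{3/5}$. For small $\varepsilon$ this is less than $\varepsilon^{1/2}$, so the bound persists along the whole path.

Thus $v$ stays well inside the disc, and $y$ stays in a ball of radius $CT$ in the complete manifold $\widetilde L$. The image of the path also stays in a compact subset of $\Omega$, by the completeness of $\widehat g$. This proves (ii).
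\end{proof}

\subsubsection*{Step 3}
Give $Y_p$ its unique spin structure from Lemma \ref{dev}(i), so that $\mD$ is defined on $\Omega_p$. Let $\chi$ be a function with Fourier transform $\widehat\chi\in C_c^\infty(-T,T)$. Waves for $\mD$ travel at unit speed. By Lemma \ref{dev}(ii), the formula
\[
\chi(\mD)u=\frac1{2\pi}\int\widehat\chi(t)\,e^{\sqrt{-1}\,t\mD}u\,dt
\]
therefore makes sense for $u$ supported near $e(p)$. The operator has a smooth kernel near $(e(p),e(p))$, which depends only on the data over $B_p$. One may compute it after embedding a neighborhood of $\overline B_p$ in a closed manifold.

Define a function $\tau_\chi$ and a complex vector field $\Xi_\chi$ on $\Omega$ by
\begin{align*}
\tau_\chi(p)&=\str\big[\chi(\mD)(e(p),e(p))\big],\\
\alpha(\Xi_\chi(p))&=\str\big[c(\alpha)\,\chi(\mD)(e(p),e(p))\big],\qquad \alpha\in T_p^*\Omega .
\end{align*}
Kernels, Clifford multiplication and volumes refer here to $\widehat g$.

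\begin{lemma}\label{trace}
For even $\chi$, the function $\tau_\chi$ is smooth and supported in $K_T$, and
\[
\int_\Omega\tau_\chi\,d\mathrm{vol}_{\widehat g}=\pm\,\chi(0)\,\rk\big(S(H^{\oplus m})\big)\,\mI(m).
\]
\end{lemma}

\begin{proof}
We first compare the spin domains at nearby points. Fix $p$. Choose a relatively compact open set $B'\subset Y_p$ which contains a neighborhood $B''$ of $\overline B_p$, such that every loop in $B''$ is contractible in $B'$.

Vector fields on the first factor of $\mM\times\mM$ lift to $\mY$. Because $\mY$ is Hausdorff, their flows are defined and injective on $B'$ for a short time. For every $p'$ near $p$, we obtain an open embedding $B'\to Y_{p'}$ which commutes with $\iota$. It sends the point $y'$ near $e(p)$ with $\iota(y')=p'$ to $e(p')$.

The two spin structures on $B'$ differ by a class in $H^1(B';\mathbf Z_2)$, and this class vanishes on $B''$. By finite propagation, $\tau_\chi(p')$ and $\Xi_\chi(p')$ can thus be computed from the kernel on the single manifold $\Omega_p$, at $(y',y')$. In particular they are smooth.

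If $p\notin K_T$, then $J$ is defined on $B_p$. It commutes with $\chi(\mD)$ for even $\chi$, and with $c(\alpha)\zeta(\mD)$ for odd $\zeta$. An endomorphism that commutes with an odd invertible one has supertrace zero. Hence $\tau_\chi$ and $\Xi_\zeta$ are supported in $K_T$.

Suppose that $\chi$ is even and $\chi(0)=0$. Then $\chi(\xi)=\xi\,\zeta(\xi)$, with $\zeta$ odd and $\widehat\zeta\in C_c^\infty(-T,T)$. Let $\kappa$ be the kernel of the odd operator $\zeta(\mD)$. Use $2\chi(\mD)=\mD\zeta(\mD)+\zeta(\mD)\mD$, and integrate by parts in the second term. On the diagonal, for an orthonormal frame $u_i$, this gives
\[
2\tau_\chi=\sum_i\str\big[c(u_i)(\nabla^{(1)}_{u_i}+\nabla^{(2)}_{u_i})\kappa\big]+\str[\Psi\kappa+\kappa\Psi]=\mathrm{div}\,\Xi_\zeta .
\]
Here $\nabla^{(1)}$ and $\nabla^{(2)}$ differentiate the two variables of $\kappa$, and the term with $\Psi$ vanishes because it is the supertrace of a supercommutator. Thus $\int\tau_\chi=0$. By linearity, for all even $\chi$ the integral is a fixed multiple of $\chi(0)$.

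To identify this multiple, multiply the Fourier transform of $e^{-t\xi^2}$ by a fixed even cut-off function with small support, equal to $1$ near $0$. Call the resulting function $\widehat\chi_t$. Then $\chi_t-e^{-t\xi^2}\to0$ in the Schwartz space as $t\to0$. The functions $\tau_{\chi_t}$ are supported in a fixed compact set and are computed in small balls. By the local index theorem \cite[Chapter 4]{BGV}, the forms $\tau_{\chi_t}\,d\mathrm{vol}_{\widehat g}$ converge uniformly to the top degree part of
\[
\Ah(T\mM,\widehat g)\,\ch\big(S(H^{\oplus m})\big)\,\ch(\mE,\nabla').
\]
The potential does not affect the limit: it adds $c(\nabla'\Psi)+\Psi^2$ to the square of the Dirac operator, and these terms have Getzler order at most one.

The graded Chern form $\ch(\mE,\nabla')$ is supported in $K$. It represents the Chern character of the compactly supported $K$-class $[\mE,\Psi]$. The fiberwise exponential map identifies $\mM$ with the vector bundle $s^*V$, and under it this class is the product of $[E,W]$ with the spin Thom class. The fiber integral of $\Ah(V)$ times the Chern character of the Thom class is $\pm1$. Finally, $\ch(S(H^{\oplus m}))$ is its rank times $\prod_j\cosh(x_j/2)^m$. The formula follows.
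\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that, for some small $\varepsilon$, we have
\begin{equation}\label{gap}
\|\mD u\|\ge\delta\|u\|\quad\text{for all $p\in\Omega$ and all $u\in C_c^\infty(\Omega_p,\mS)$.}
\end{equation}
The Friedrichs extension $A$ of $\mD^2$ on $\Omega_p$ then satisfies $A\ge\delta^2$. Fix an even $\chi$ with $\chi(0)=1$ and $\widehat\chi\in C_c^\infty(-1,1)$, and put $\chi_T(\xi)=\chi(T\xi)$. The waves defining $\chi_T(\mD)$ are smooth and compactly supported. By uniqueness for the wave equation, $\chi_T(\mD)$ agrees with $\chi_T(\sqrt A)$ on sections supported near $e(p)$.

The uniform coordinate balls of Step 1 lift to $B_p$. Interior elliptic estimates on them give $|u(e(p))|\le C\|(1+A)^\ell u\|$. Applying this in both variables of the kernel, we get for every $j$
\[
|\tau_{\chi_T}(p)|\le C\sup_{\xi\ge\delta}\,(1+\xi^2)^{2\ell}|\chi(T\xi)|\le C_jT^{-j}.
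\]
By (\ref{vol}) and Lemma \ref{trace},
\[
0<|\mI(m)|\le C_jT^{12\ell-j}.
\]
Taking $j>12\ell$, we see that (\ref{gap}) fails for all sufficiently small $\varepsilon$.

Now use (\ref{conf}), with norms for $g_\varepsilon$. On some $Y=\Omega_p$ there is a compactly supported $u$ with $\|u\|=1$ and $\|(hDh+\Psi)u\|\le C_0\delta$. The anticommutator of $hDh$ and $\Psi$ is $h^2c(\nabla\Psi)$. So (\ref{slow}) gives
\[
\|hDhu\|^2+\|fu\|^2\le C_0\delta .
\]
Put $\psi=h^2u$. Since $0\le1-h^2\le f$, we have $\|\psi-u\|\le C_0\sqrt\delta$. Moreover,
\[
D\psi=hDhu+h\,c(dh)u
\]
has norm at most $C_0\sqrt\delta$. Normalizing $\psi$ proves the proposition, and with it Theorem \ref{A}.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s3}

As in Llarull's theorem \cite{Ll}, equality should produce a parallel spinor. We only have a sequence of almost parallel ones, twisted by bundles whose ranks may be unbounded. We pass to the limit in their mass distributions.

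\subsubsection*{Step 1}
Suppose that equality holds, so that $\lambda=2/\acw(M,F)$. By Proposition \ref{low}, we may assume (a) or (b). Choose admissible bundles with $2\|R^E_F\|\le\lambda_j$, where $\lambda_j\to\lambda$.

For the $j$-th bundle, Proposition \ref{key} gives a section $\psi=\psi_j$ with $\|\psi\|=1$ and $\|D\psi\|\le1/j$. We take $\varepsilon_j$ so small that all the $O(\varepsilon)$ errors below tend to zero. We write $\approx$ when the $L^2$-norm of the difference tends to zero.

The endomorphisms $B_{ab}=2c_ac_bR_{ab}$ are self-adjoint, with norm at most $\lambda_j$. Since $k^F\ge q(q-1)\lambda$, formula (\ref{lich}) implies
\[
\|\nabla\psi\|^2+\frac12\sum_{a<b}\int\big\langle(\lambda_j+B_{ab})\psi,\psi\big\rangle\longrightarrow0 .
\]
All the terms are nonnegative, and $(\lambda_j+B_{ab})^2\le2\lambda_j(\lambda_j+B_{ab})$. Hence
\begin{equation}\label{almost}
\nabla\psi\approx0,\qquad 2R_{ab}\psi\approx\lambda\,c_ac_b\psi\quad(a\ne b).
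\end{equation}

Push the measures $|\psi_j|^2\,d\mathrm{vol}$ forward to the original closed manifold $M$. A subsequence converges weakly to a probability measure $\mu$.

Let $v\in\Gamma(F)$, and lift it to the spin domains. By Lemma \ref{adia}, the divergence of the lift is $\mathrm{div}_Fv+O(\varepsilon)$. Integrating the divergence of $|\psi|^2v$ and using (\ref{almost}), we obtain $\int\mathrm{div}_Fv\,d\mu=0$. In a foliation chart this says that $\mu/\sqrt{\det g^F}$ has zero distributional derivatives along the plaques. Thus the support of $\mu$ is a union of leaves. Fix one such leaf $L$.

\subsubsection*{Step 2}
Let $Q$ be the leafwise curvature tensor minus the tensor of constant curvature $\lambda$. Define
\[
\Theta_{ab}=\frac14\sum_{r,s}\langle Q(e_a,e_b)e_r,e_s\rangle c_rc_s
=\frac14\sum_{r,s}\langle R^F(e_a,e_b)e_r,e_s\rangle c_rc_s+\frac\lambda2c_ac_b
\]
for $a\neq b$. By Lemma \ref{adia} and (\ref{almost}), the curvature of $\mS$ satisfies $R^\mS(e_a,e_b)\psi\approx\Theta_{ab}\psi$.

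Regard $\Theta$ as a two-form which vanishes on $V\oplus H$. By Lemma \ref{adia} and the compactness of $M$, both $\Theta$ and $\nabla\Theta$ are bounded independently of $j$. Therefore
\[
\Big|\int\langle R^\mS\psi,\Theta\psi\rangle\Big|
=\Big|\int\big\langle\nabla\psi,(d^\nabla)^*(\Theta\psi)\big\rangle\Big|
\le C\|\nabla\psi\|\big(\|\nabla\psi\|+1\big)\longrightarrow0 .
\]
It follows that
\begin{equation}\label{theta}
\Theta_{ab}\psi\approx0 .
\end{equation}
We distinguish three cases.

\emph{The case $\lambda=0$.} The Bianchi identity gives $\sum_bc_b\Theta_{ab}=\pm\frac12c(\mathrm{Ric}^F(e_a))$. So (\ref{theta}) implies $\int|\mathrm{Ric}^F|^2d\mu=0$, and $L$ is Ricci flat. This proves (ii).

\emph{The case $\lambda>0$, $q\ne4$.} Let $c_I$ be a Clifford monomial of even degree in $c_1,\dots,c_q$. The $R_{ab}$ commute with Clifford multiplication. Repeated use of (\ref{almost}) therefore gives $c_I\psi\approx A_I\psi$, where $A_I$ is a product of endomorphisms $2R_{ab}/\lambda$. It is uniformly bounded and commutes with $\Theta_{ab}$. Hence
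\[
\Theta_{ab}c_I\psi\approx A_I\Theta_{ab}\psi\approx0 .
\]
The element $\Theta_{ab}^*\Theta_{ab}$ has components only in degrees $0$ and $4$. Since $q\ne4$, each monomial of degree $4$ anticommutes with some $c_rc_s$. Averaging $c_I^*\Theta_{ab}^*\Theta_{ab}c_I$ over all even $I$ thus leaves only the scalar part, which is a positive constant times $|Q(e_a,e_b)|^2$. So $\int|Q|^2d\mu=0$, and $L$ has constant curvature $\lambda$.

\emph{The case $\lambda>0$, $q=4$.} Let $Q^\pm$ be the components of $Q:\Lambda^2F\to\Lambda^2F$ with values in $\Lambda^\pm F$. On the two eigenspaces of $c_1c_2c_3c_4$, the operator $\sum\Theta_{ab}^*\Theta_{ab}$ acts by positive constant multiples of $|Q^+|^2$ and $|Q^-|^2$. Hence $\min(|Q^+|,|Q^-|)=0$ on $L$.

This means that $\mathrm{Ric}=3\lambda g^F$ on $L$, and that at each point one of the two halves $W^\pm$ of the Weyl tensor vanishes. The universal covering $\widetilde L$ is then a closed Einstein manifold, and it is spin under either (a) or (b). Einstein metrics are real analytic \cite{DK}, so one of $W^\pm$ vanishes identically on $\widetilde L$. By the Lichnerowicz theorem, $\widetilde L$ has signature zero. The signature is a nonzero multiple of $\int(|W^+|^2-|W^-|^2)$, so both halves vanish. Again $L$ has constant curvature $\lambda$.

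\subsubsection*{Step 3}
It remains to prove the converse in (i). Rescale so that $\lambda=1$, and let $L$ be a leaf of constant curvature $1$ whose fundamental group injects. If $q$ is even, then $L$ is $S^q$ or $\mathbf{RP}^q$. In the second case $w_1(F)$ detects the generator of $\pi_1(L)$, so injectivity is indeed automatic.

Choose $k$ such that $n=\dim M+k$ is even and $n>q$. In the universal covering of $M\times T^k$, the leaf $L$ lifts to a unit sphere. By Reeb stability, this sphere has a saturated neighborhood $S^q\times D^{n-q}$. Given $\eta>0$, we shrink the disc so that the projection of each of its leaves to $S^q$ is $(1+\eta)$-Lipschitz, and we rescale the disc to have radius one.

For $|y|\le1/2$ put
\[
\varphi(x,y)=\big(\cos\alpha(|y|)\,x,\ \sin\alpha(|y|)\,y/|y|\big)\in S^n,
\]
where $\alpha$ increases from $0$ to $\pi/2$, with $\alpha(t)=t$ near $0$ and $\alpha=\pi/2$ near $1/2$. Near $|y|=1/2$ this map is independent of $x$. Continue it by a null-homotopy of $S^{n-q-1}\subset S^n$, and then by a constant. The resulting map has degree $\pm1$, is constant outside a compact set, and is $(1+\eta)$-Lipschitz along the leaves.

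The half-spinor bundle $S^+$ of $S^n$ satisfies $|R^{S^+}(v,w)|=\frac12|v\wedge w|$. The form $\ch(S^+)-\rk(S^+)$ has top degree and integral $\pm1$. So $E=\varphi^*S^+$ is admissible, and $\|R^E_F\|\le(1+\eta)^2/2$. Letting $\eta\to0$ gives $\acw(M,F)\ge2$, and Theorem \ref{A} gives equality. This completes the proof of Theorem \ref{C}. \qed

\medskip
Pulling back $S^+$ in the same way shows that $\acw(M,F)\ge2$ whenever a closed $M$ has a map of nonzero degree to $S^{\dim M}$ which does not increase leafwise areas. In odd dimensions, one first multiplies by $S^1$ and composes with the map $\varphi$ for $n-q=1$.

Closedness is necessary in Theorem \ref{C}. Foliate $S^q\times\mathbf R$ by round spheres whose radii are less than $1$ and have supremum $1$. Step 3 shows that (\ref{main}) is an equality, but no leaf has curvature $1$.

\end{document}
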